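\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\coA}{\mathrm{co}\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Bin}{\operatorname{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
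\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem*{theoremF}{Theorem F}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the volume of coamoebas and amoebas of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90, 32A60; Secondary 14M25, 14P05, 20C20, 55M20}
\keywords{Amoeba, coamoeba, Newton polytope, real points, cyclic group, Jordan blocks, optimal transport}

\begin{document}

\begin{abstract}
We prove that the coamoeba of a $k$-dimensional subvariety of $\PP^{2k}$, in general position with respect to the coordinate subspaces, has volume greater than $4^k$, whatever its degree $D$ and its singularities. Its amoeba has volume greater than $1/D^2$. Both orders of magnitude are optimal. For $k\ge2$, such bounds were known in projective space for nondegenerate complete intersections of odd degree. For Newton polytopes which are sums of independent simplices, we determine exactly when a positive lower bound exists. We show that the coamoeba of a variety of codimension $c$ in $\PP^n$ fills all but an exponentially small part of the torus once $n$ is large compared with $c^2$, uniformly in the degree. Among hypersurfaces whose Newton polytope is a simplex, hyperplanes have the smallest coamoebas. Finally we extend the Passare--Rullg\aa rd inequality to a quadratic inequality for the fibres of the amoeba map in every dimension.
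\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amoebas and coamoebas}

The amoeba $\A(V)\subset\R^n$ and the coamoeba $\coA(V)\subset\T^n=(\R/2\pi\Z)^n$ of a variety $V\subset(\C^*)^n$ are its images under the maps
$$\Log z=(\log|z_1|,\dots,\log|z_n|),\qquad\Arg z=(\arg z_1,\dots,\arg z_n).$$
When $V$ has dimension $k$ and $n=2k$, both are maps between spaces of the same real dimension. Write $N(x)$ and $N_{\Arg}(\theta)$ for the numbers of points in their fibres on $V$. The two functions have the same integral [Mik, Corollary 5],
$$\M(V)=\int_{\R^{2k}}N(x)\,dx=\int_{\T^{2k}}N_{\Arg}(\theta)\,d\theta,$$
which is called the multivolume. For a complete intersection with Newton polytopes $\Delta_1,\dots,\Delta_k$ we put $M_\pm(V)=\MV(\Delta_1,\dots,\Delta_k,\pm\Delta_1,\dots,\pm\Delta_k)$, with the normalisation of Bernstein's theorem.

The Fermat curve $1+z^d+w^d=0$ is a good example to keep in mind. Its amoeba has area $\pi^2/(2d^2)$, which tends to zero as $d$ grows. Its coamoeba consists of $2d^2$ small triangles, of total area $\pi^2$ for every $d$. So one may hope for a lower bound on coamoebas which does not see the degree at all.

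\subsection{How small can a coamoeba be?}

Upper bounds are well understood. The area of the amoeba of a plane curve with Newton polygon $\Delta$ is at most $\pi^2\Area(\Delta)$, by Passare and Rullg\aa rd [PR], and the extremal curves are the simple Harnack curves [MR]. Mikhalkin [Mik] proved in all dimensions that $\Vol(\A(V))\le\frac12\pi^{2k}M_+(V)$ and that $N\le M_-(V)$ almost everywhere. The second inequality turns any lower bound for $\M(V)$ into one for $\Vol(\A(V))$.

The coamoeba of a generic $k$-plane has volume $\pi^{2k}$ [NP], [Jo]. Nisse [Ni] began the study of lower bounds for other varieties. He proved $\M(V)\ge\pi^{2k}$ in three cases: plane curves whose Newton polygon is not centrally symmetric, smooth towers of such curves, and nondegenerate complete intersections with $M_+(V)$ odd. He asked for which tuples of polytopes a bound of this kind holds.

In dimension $k\ge2$ the only tool available for varieties which are not towers was parity: a real system with an odd number of complex solutions has a real one. In $\PP^{2k}$ this requires all the equations to have odd degree. It gives nothing for a quadric surface in $\PP^4$. The present paper removes this restriction.

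\subsection{The basic inequality}

Let $X$ be a projective space, or a product of projective spaces, with dense torus $(\C^*)^n$. For a closed subvariety $V\subset X$, possibly reducible, the amoeba and the coamoeba are those of $V\cap(\C^*)^n$.

\begin{definition}
A subvariety $V\subset X$ of pure dimension $d$ is in general position if $\dim(V\cap O)\le d-j$ for every torus orbit $O$ of codimension $j$. When $j>d$ this means that $V\cap O$ is empty.
\end{definition}

This is a condition on the position of $V$ only. Every subvariety of $\PP^n$ satisfies it after a generic linear change of coordinates. Let $E_2=1$, $E_4=5$, $E_6=61,\dots$ be the Euler secant numbers, and put
\begin{equation}\label{eq:kappa}
\kappa_k=\frac{E_{2k}}{(2k)!}\,\pi^{2k}=\frac{4^{k+1}}{\pi}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^{2k+1}}.
\end{equation}
The series exceeds $26/27>\pi/4$, so that $\kappa_k>4^k$.

\begin{theoremA}
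Let $V\subset\PP^{2k}$, $k\ge1$, be a nonempty subvariety of pure dimension $k$ in general position. Then
$$\M(V)\ \ge\ \Vol(\coA(V))\ \ge\ \kappa_k\ >\ 4^k .$$
\end{theoremA}

The variety need not be smooth or a complete intersection, and the bound concerns the coamoeba as a set, without multiplicities. The preimages of a generic $k$-plane under the maps $z\mapsto z^d$ have coamoebas of volume $\pi^{2k}$. So the smallest volume grows exponentially in $k$, with a rate between $4$ and $\pi^2$.

The proof also gives a statement on real points, for which general position is not needed. If the coordinates of a $k$-dimensional subvariety of $\PP^{2k}$ are rotated by independent uniform angles, then with probability greater than $\pi^{-2k}$ the rotated variety has a real point with nonnegative coordinates.

\subsection{Amoebas and Newton polytopes}

\begin{theoremB}
If $V$ is as in Theorem A and has degree $D$, then
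$$\Vol(\A(V))\ \ge\ \frac{\kappa_k}{\binom{2k}kD^2}\ >\ \frac1{D^2}.$$
For every $D=d^k$ there is such a variety with $\Vol(\A(V))\le\pi^{2k}/(2D^2)$.
\end{theoremB}

Together with Mikhalkin's upper bound, this places the volume of the amoeba between $D^{-2}$ and $\frac12\pi^{2k}D^2$.

The next result treats all multihomogeneous systems. Let $S_1,\dots,S_s$ be lattice simplices of dimensions $n_i\ge1$, such that $\R^{2k}$ is the direct sum of their direction spaces. Let
$$\Delta_j=d_{j1}S_1+\dots+d_{js}S_s,\qquad d_{ji}\in\Z_{\ge0},\quad j=1,\dots,k .$$
Call the tuple $(\Delta_j)$ \emph{balanced} if all the $n_i$ are even and the monomial $\prod_ih_i^{n_i/2}$ occurs in the polynomial $\prod_j(\sum_id_{ji}h_i)$. A complete intersection is \emph{nondegenerate} if the system and each of its initial systems define in the torus a smooth complete intersection of dimension $k$ or the empty set. This holds for generic coefficients [Kh].

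\begin{theoremC}
If the tuple is balanced, every nondegenerate complete intersection $V$ with Newton polytopes $\Delta_1,\dots,\Delta_k$ satisfies
$$\M(V)\ge\Vol(\coA(V))>4^k,\qquad\Vol(\A(V))>4^k/M_-(V).$$
If it is not balanced, there are nondegenerate complete intersections with these Newton polytopes for which $\M(V)$ and $\Vol(\A(V))$ are arbitrarily small.
\end{theoremC}

For $k=1$ the two alternatives are the triangle and the parallelogram, in agreement with [Ni, Theorem B].

\subsection{Varieties of small codimension}

When the dimension of $V$ exceeds half that of the ambient space, the coamoeba becomes large. Let $\Bin(m,q)$ denote a binomial random variable with $m$ trials and success probability $q$.

\begin{theoremD}
Let $V\subset\PP^n$ be a nonempty subvariety of pure codimension $c\ge1$ in general position, with $n\ge2c$. Then
$$\frac{\Vol(\T^n\setminus\coA(V))}{(2\pi)^n}\ \le\ \Prob\Big(\Bin\big(n+1,\tfrac1{2c+1}\big)\le2c\Big).$$
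If $n+1\ge4c(2c+1)$, the right side is at most $\exp(-(n+1)/(16c+8))$.
\end{theoremD}

So a random rotation of a variety of small codimension has real points with probability close to one, even when the degree is even. For hypersurfaces we obtain the sharp bound.

\begin{theoremE}
Let $f$ be a Laurent polynomial in $n$ variables whose Newton polytope is a simple $n$-dimensional polytope with $v$ vertices. Then
$$\Vol\big(\T^n\setminus\coA(\{f=0\})\big)\ \le\ v\,\pi^n .$$
Equality holds for $1+z_1+\dots+z_n$, and for products of such polynomials in disjoint sets of variables.
\end{theoremE}

For a simplex, the case of equality is Wendel's formula [We] for the probability that $n+1$ random points of a circle lie in a half-plane. For $n=2$, every curve with a triangular Newton polygon has a coamoeba of area at least $\pi^2$. In [Ni] this was proved for the area counted with multiplicity.

\subsection{A quadratic inequality}

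The last result holds for arbitrary half-dimensional varieties. For a lattice polytope $K$, let $\deg_KV$ be the number of common zeros on $V$ of $k$ generic Laurent polynomials with Newton polytope $K$.

\begin{theoremF}
Let $V\subset(\C^*)^{2k}$ have pure dimension $k$, and let $K$ be a $2k$-dimensional lattice polytope. Then
$$\int_{\R^{2k}}N(x)^2\,dx\ \le\ \binom{2k}k\pi^{2k}\,\frac{(\deg_KV)^2}{(2k)!\Vol(K)} .$$
In particular, for a nonempty smooth complete intersection with Newton polytopes $d_jK$,
$$\int N^2\le\binom{2k}k\pi^{2k}M_+(V),\qquad\Vol(\A(V))\ \ge\ \frac{\M(V)^2}{\binom{2k}k\pi^{2k}M_+(V)}.$$
\end{theoremF}

For $k=1$ one has $N\ge2$ almost everywhere on the amoeba, and the bound of [PR] follows. Both the simple Harnack curves and the trinomial curves give equality. For generic equations of given degrees in $\PP^{2k}$, the last inequality improves the bound $\M(V)/M_-(V)$ of [Ni, Theorem A] by the factor $\M(V)/\pi^{2k}$.

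\subsection{The method}

We replace the signs $\pm1$ of the parity argument by the $p$-th roots of unity, for a large prime $p$. The points of $\PP^{2k}$ whose arguments are multiples of $2\pi/p$ form a complex with $p^{2k}$ top simplices. We must show that $V$ meets a proportion of them which is independent of $p$. Cycles of this complex can be obtained by multiplying polynomials over $\F_p$, and their intersection number with $V$ defines a bilinear form. The rank of this form is at most the number of simplices meeting $V$. We compute it exactly by counting Jordan blocks.

Counting the simplices forced by a cyclic symmetry goes back to the work of Vu\v ci\'c and \v Zivaljevi\'c [VZ] on Tverberg partitions. It is related to Gromov's overlap theorem [Gr], and for $k=1$ to the problem of counting carries [DSS]. The recent preprint [Tv, Theorem 4] contains a counting theorem for equivariant maps into copies of the reduced regular representation. There the dimension grows with the order of the group, whereas we fix the dimension and let $p\to\infty$. We do not use that result.

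The algebra of Section~\ref{sec:modules} is classical. It consists of Tate duality for a cyclic group, Green's rule for tensor products [Gre], and Verlinde's diagonalisation [Ve]. The dimension count behind Theorem D is in the style of Smolensky [Sm]. The proof of Theorem F uses optimal transport much as Serre does for divergence-free tensors [Se].

\subsection{Organisation}

Section~\ref{sec:prelim} collects the facts on coamoebas that we need. Section~\ref{sec:modules} computes the rank of the bilinear form. Section~\ref{sec:cycles} proves Theorem A, and Section~\ref{sec:amoebas} deduces Theorems B and C. Sections~\ref{sec:codim}, \ref{sec:hyper} and \ref{sec:quadratic} prove Theorems D, E and F. Section~\ref{sec:open} says what remains open.

\section{Closed coamoebas, fibres and isogenies}\label{sec:prelim}

Let $X=\PP^{n_1}\times\dots\times\PP^{n_s}$ and $n=\sum n_i$. Let $X_+$ be the set of points of $X$ which have nonnegative homogeneous coordinates. For a closed subset $V\subset X$ put
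$$\B(V)=\{\theta\in\T^n:\ V\cap e^{i\theta}X_+\neq\emptyset\}.$$
This set is compact and contains $\coA(V)$.

\begin{lemma}\label{lem:closure}
If $V$ is in general position, then $\B(V)$ is the closure of $\coA(V)$, and the two sets have the same volume.
\end{lemma}

\begin{proof}
Let $d=\dim V$ and $x\in V\cap e^{i\theta}X_+$. Work in a standard affine chart containing $x$, with coordinates $z_1,\dots,z_n$ and the corresponding components of $\theta$. Say that exactly $z_1,\dots,z_j$ vanish at $x$.

By general position, the fibre of $(z_1,\dots,z_j)|_V$ through $x$ has dimension at most $d-j$ near $x$. Adding $d-j$ generic affine functions vanishing at $x$ gives a finite map germ $(V,x)\to(\C^d,0)$. It is surjective, because $V$ has pure dimension $d$. Hence there are points $x_\varepsilon\in V$, tending to $x$ as $\varepsilon\to0^+$, with $z_l(x_\varepsilon)=\varepsilon e^{i\theta_l}$ for $l\le j$. They lie in the torus and their arguments tend to $\theta$.

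Finally $\coA(V)$ is semialgebraic, so it differs from its closure by a null set.
\end{proof}

Suppose now that $V\subset(\C^*)^{2k}$ has pure dimension $k$. By [Mik, Theorem 1], the functions $N$ and $N_{\Arg}$ are bounded almost everywhere. For a smooth complete intersection one has, almost everywhere,
\begin{equation}\label{eq:fibres}
N\le M_-(V),\qquad N_{\Arg}\le M_+(V);
\end{equation}
see [Mik, Theorem 1 and Proposition 2] and [Ni, Section 3]. We need the following variant.

\begin{lemma}\label{lem:bezout}
If the closure of $V$ in $\PP^{2k}$ has degree $D$, then $N\le\binom{2k}kD^2$ almost everywhere.
\end{lemma}

\begin{proof}
For almost every $x$, each point $z\in V$ over $x$ is a smooth point of $V$ and a regular point of $\Log|_V$. Regularity means that the logarithmic tangent space $L\subset\C^{2k}$ at $z$ satisfies $L\cap\bar L=0$. So $(z,\bar z)$ is an isolated solution, on the product of $V$ with its complex conjugate, of the $2k$ equations $z_jw_j=e^{2x_j}z_0w_0$. These equations are linear in the Segre embedding, where the product has degree $\binom{2k}kD^2$. B\'ezout's inequality for isolated solutions concludes the proof.
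\end{proof}

An integer matrix $Q$ with $\det Q\neq0$ defines an isogeny $\phi_Q$ of the torus, with $\Log\circ\phi_Q=Q\circ\Log$ and $\Arg\circ\phi_Q=Q\circ\Arg$. Replacing $V$ by $\phi_Q^{-1}(V)$ preserves $\Vol(\coA(V))$, $\M(V)$ and nondegeneracy. It applies $Q^{\mathsf T}$ to the Newton polytopes, multiplies $M_\pm(V)$ by $|\det Q|$, and divides $\Vol(\A(V))$ by $|\det Q|$.

\section{Polynomials over $\F_p$ and Jordan blocks}\label{sec:modules}

Let $p$ be an odd prime and $G=\langle\gamma\rangle$ a cyclic group of order $p$. Modules are finite-dimensional modules over $\F_p[G]$. Put
$$\nu=1+\gamma+\dots+\gamma^{p-1}=(\gamma-1)^{p-1}.$$
For $1\le a\le p$, let $P_a$ be the space of functions $\F_p\to\F_p$ given by polynomials of degree less than $a$, with $\gamma f(t)=f(t+1)$. It is a single Jordan block of size $a$. The module $P_p$ of all functions is free, and $P_{p-1}$ consists of the functions whose values add up to zero.

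We recall some standard facts. Every module is a direct sum of blocks $P_a$. Free modules are injective, their direct summands are free, and their tensor product with any module is free. In a free module every invariant element is in the image of $\nu$. In $P_a$ with $a<p$, the invariants are the constants and $\nu$ acts by zero. Hence the number $\ell(M)$ of blocks of a module $M$ which are not free is
$$\ell(M)=\dim M^G/\nu M .$$

\begin{lemma}\label{lem:dual}
Let $a,b\ge1$ with $a+b=p$. Multiplication of functions gives an injection $P_b\to\Hom(P_a,P_{p-1})$ whose image has a free complement.
\end{lemma}

\begin{proof}
The form $(f,g)\mapsto\sum_tf(t)g(t)$ on $P_p$ is perfect and vanishes on $P_b\times P_a$. By counting dimensions, the first row of the following diagram is therefore exact.
$$\begin{array}{ccccccccc}
0&\to&P_b&\to&P_p&\to&P_a^*&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&\Hom(P_a,P_{p-1})&\to&\Hom(P_a,P_p)&\to&P_a^*&\to&0
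\end{array}$$
The second row comes from the exact sequence $0\to P_{p-1}\to P_p\to\F_p\to0$ given by the sum of the values. The vertical maps are multiplications, and the diagram commutes.

The middle map is injective, since $1\in P_a$. It is a map of free modules, so its cokernel is free. By the snake lemma the left map is injective with the same cokernel, and so it splits.
\end{proof}

Fix an even integer $m\ge2$. We regard
$$U=P_{p-1}^{\otimes(m+1)},\qquad M=P_a^{\otimes(m+1)},\qquad M'=P_b^{\otimes(m+1)}\qquad(a+b=p)$$
as spaces of functions on $\F_p^{m+1}$, on which $\gamma$ acts by the diagonal translation. Then $MM'\subset U$, and $U$ is the space of functions whose sum with respect to each single variable is zero.

The module $P_{p-1}$ is self-dual, so Lemma~\ref{lem:dual} with $b=1$ shows that $P_{p-1}^{\otimes2}$ is the sum of $P_1$ and a free module. Since $m+1$ is odd,
\begin{equation}\label{eq:U}
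U\simeq P_{p-1}\oplus(\text{free}).
\end{equation}

\begin{proposition}\label{prop:rank}
Let $\lambda$ be a nonzero linear form on $U^G$ which vanishes on $\nu U$. The left kernel of the bilinear form
$$\beta:M^G\times M'^G\to\F_p,\qquad\beta(\Phi,\Psi)=\lambda(\Phi\Psi),$$
is $\nu M$. In particular $\beta$ has rank $\ell(M)$.
\end{proposition}

\begin{proof}
If $\Psi$ is invariant, then $(\nu\Phi_0)\Psi=\nu(\Phi_0\Psi)$. So $\nu M$ lies in the left kernel.

Conversely let $\Phi\in M^G\setminus\nu M$, and decompose $M$ into blocks. Then $\Phi$ has a nonzero component in some block $P_j$ with $j<p$, and this component is a constant. Let $g:M\to U$ be the projection to that block, followed by the inclusions $P_j\subset P_{p-1}\subset U$ given by (\ref{eq:U}). The element $g(\Phi)$ spans a complement of $\nu U$ in $U^G$. Hence $\lambda(g(\Phi))\neq0$.

Taking the tensor power of Lemma~\ref{lem:dual} gives $\Hom(M,U)=M'\oplus F$, where $F$ is free and $M'$ acts by multiplication. The map $g$ is an invariant element of this module. So $g=\Psi+\nu g_0$ with $\Psi\in M'^G$ and $g_0\in F$. Since $\Phi$ is invariant, $(\nu g_0)(\Phi)=\nu(g_0(\Phi))$ lies in $\nu U$. Therefore $\lambda(\Phi\Psi)=\lambda(g(\Phi))\neq0$.
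\end{proof}

\begin{lemma}\label{lem:verlinde}
For $m=2k$ and $a=(p-1)/2$, one has $\ell(M)/p^{2k}\to\kappa_k/(2\pi)^{2k}$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Green's rule [Gre] states that $P_2\otimes P_j\simeq P_{j-1}\oplus P_{j+1}$ for $1\le j\le p-1$, where $P_0=0$. In particular $P_2$ generates the representation ring. For $1\le q\le p-1$ the numbers
$$\chi_q(P_j)=\frac{\sin(jq\pi/p)}{\sin(q\pi/p)}$$
satisfy the same recursion and vanish for $j=p$. So $\chi_q$ extends to a ring homomorphism which vanishes on free modules. By the orthogonality of sines, the multiplicity of $P_j$ in $M$, for $j<p$, is
$$\frac2p\sum_{q=1}^{p-1}\sin\frac{jq\pi}p\,\sin\frac{q\pi}p\,\chi_q(M).$$
The sum $\sum_{j=1}^{p-1}\sin(jq\pi/p)$ equals $\cot(q\pi/2p)$ for odd $q$ and $0$ for even $q$. Adding the multiplicities gives
$$\ell(M)=\frac4p\sum_{q\text{ odd}}\cos^2\frac{q\pi}{2p}\ \chi_q(P_a)^{m+1}.$$
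For $a=(p-1)/2$ and odd $q$ we have $\chi_q(P_a)=(-1)^{(q-1)/2}/(2\sin(q\pi/2p))$. As $m+1$ is odd,
$$\frac{\ell(M)}{p^m}=4\sum_{q\text{ odd},\ q<p}\frac{(-1)^{(q-1)/2}\cos^2(q\pi/2p)}{\big(2p\sin(q\pi/2p)\big)^{m+1}} .$$
The quantity $2p\sin(q\pi/2p)$ is at least $2q$ and tends to $q\pi$. By dominated convergence, the limit is $4\pi^{-m-1}\sum_{j\ge0}(-1)^j(2j+1)^{-m-1}$. By (\ref{eq:kappa}) this is $\kappa_k/(2\pi)^{2k}$.
\end{proof}

\section{Roots of unity: the coamoeba bound}\label{sec:cycles}

Let $m=2k$ and $\zeta=e^{2\pi i/p}$. For $t\in\F_p^{m+1}$ consider the closed simplex
$$\sigma_t=\{[r_0\zeta^{t_0}:\dots:r_m\zeta^{t_m}]:\ r_j\ge0\}\subset\PP^m,$$
oriented by the order of the coordinates. It depends only on $t$ modulo diagonal translations. Let $Y\subset\PP^m$ be the union of these $p^m$ simplices. Let $h\in H^2(\PP^m;\F_p)$ be the hyperplane class.

An $m$-chain of $Y$ with coefficients in $\F_p$ is an invariant function $\Psi$ on $\F_p^{m+1}$. The coefficients of its boundary are, up to sign, the sums of $\Psi$ with respect to one variable. Since $\dim Y=m$, it follows that
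$$H_m(Y;\F_p)=U^G .$$

\begin{lemma}\label{lem:lambda}
The linear form $\lambda(\Psi)=\langle h^k,\Psi\rangle$ on $U^G$ is nonzero and vanishes on $\nu U$.
\end{lemma}

\begin{proof}
Let $J\subset S^{2m+1}\subset\C^{m+1}$ be the set of unit vectors whose nonzero coordinates have arguments in $(2\pi/p)\Z$. It is the join of $m+1$ sets of $p$ points. The group $G$ acts freely on it by multiplication by $\zeta$, and $Y=J/G$.

We have $H_m(J;\F_p)=U$, and the map to $H_m(Y;\F_p)$ is $\nu$. The map $J\to\PP^m$ factors through $S^{2m+1}$, on which $h^k$ vanishes. So $\lambda$ vanishes on $\nu U$.

The inclusion $Y\subset\PP^m$ factors through the lens space $\Lambda=S^{2m+1}/G$. The pullback of $h^k$ generates $H^m(\Lambda;\F_p)\simeq\F_p$. The join $J$ is $(m-1)$-connected and the sphere is $m$-connected. Hence the pair $(\Lambda,Y)$ is $m$-connected, and $H^m(\Lambda;\F_p)\to H^m(Y;\F_p)$ is injective. So $h^k|_Y\neq0$, that is, $\lambda\neq0$.
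\end{proof}

Now let $X=\PP^{2k_1}\times\dots\times\PP^{2k_s}$, with $k_i\ge1$ and $k=\sum k_i$. We attach the index $i$ to the objects $Y$, $h$, $\lambda$, $M$, $M'$, $\beta$ of the $i$-th factor. The complex $\prod Y_i$ has $p^{2k}$ top cells $\sigma_t$, which are products of simplices. They are the sets $e^{i\omega}X_+$, where $\omega$ runs over the $p$-torsion points of $\T^{2k}$.

\begin{proposition}\label{prop:count}
Let $Z\subset X$ be closed. Let $\eta\in H^{2k}(X;\F_p)$ restrict to zero on $X\setminus Z$, and suppose that the coefficient $D$ of $\prod_ih_i^{k_i}$ in $\eta$ is nonzero.

\emph{(a)} If $\Phi\in\bigotimes_iM_i^G$ vanishes at every $t$ with $\sigma_t\cap Z\neq\emptyset$, then $\Phi$ lies in the left kernel of $\bigotimes_i\beta_i$.

\emph{(b)} At least $\prod_i\ell(M_i)$ of the top cells meet $Z$.
\end{proposition}

\begin{proof}
Let $\Psi\in\bigotimes_iM_i'^G$. The product $\Phi\Psi$ lies in $\bigotimes_iU_i^G$, so it is a top-dimensional cycle of $\prod Y_i$. It is carried by closed cells disjoint from $Z$. Hence $\langle\eta,\Phi\Psi\rangle=0$.

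A monomial $\prod h_i^{e_i}$ of degree $k$ restricts to zero on $\prod Y_i$ unless $e_i=k_i$ for all $i$, because $\dim Y_i=2k_i$. Therefore
$$0=\langle\eta,\Phi\Psi\rangle=D\cdot\Big(\bigotimes_i\beta_i\Big)(\Phi,\Psi),$$
which proves (a).

By (a), the map which evaluates elements of $\bigotimes M_i^G$ on the cells meeting $Z$ has rank at least that of $\bigotimes\beta_i$. This rank is $\prod\ell(M_i)$, by Lemma~\ref{lem:lambda} and Proposition~\ref{prop:rank}. This proves (b).
\end{proof}

\begin{theorem}\label{thm:main}
Let $V\subset\PP^{2k_1}\times\dots\times\PP^{2k_s}$ be a subvariety of pure dimension $k=\sum k_i$. Suppose that the coefficient $D$ of $\prod_ih_i^{k_i}$ in its integral cohomology class is nonzero. Then
$$\Vol(\B(V))\ \ge\ \prod_i\kappa_{k_i}\ >\ 4^k .$$
\end{theorem}

\begin{proof}
Let $p$ be an odd prime not dividing $D$, and take $a=(p-1)/2$. For $\theta\in\T^{2k}$, the variety $Z=e^{-i\theta}V$ has the same cohomology class as $V$, and this class restricts to zero on $X\setminus Z$. By Proposition~\ref{prop:count}(b), at least $\prod\ell(M_i)$ of the $p$-torsion points $\omega$ satisfy $\theta+\omega\in\B(V)$. Integrating over $\theta$ gives
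$$\frac{\Vol(\B(V))}{(2\pi)^{2k}}\ \ge\ \prod_i\frac{\ell(M_i)}{p^{2k_i}} .$$
Let $p\to\infty$ and apply Lemma~\ref{lem:verlinde}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{thm:main} with $s=1$, so that $D$ is the degree of $V$, and then Lemma~\ref{lem:closure}. The inequality $\M(V)\ge\Vol(\coA(V))$ holds because $N_{\Arg}\ge1$ on the coamoeba.
\end{proof}

The statement on real points made after Theorem A is Theorem~\ref{thm:main} for $s=1$, divided by $(2\pi)^{2k}$.

\section{Amoebas and multihomogeneous systems}\label{sec:amoebas}

\begin{proof}[Proof of Theorem B]
By Theorem A and Lemma~\ref{lem:bezout},
$$\kappa_k\le\M(V)=\int N\le\binom{2k}kD^2\,\Vol(\A(V)).$$
Moreover $\binom{2k}k<4^k<\kappa_k$.

The amoeba of a generic $k$-plane has volume at most $\pi^{2k}/2$ [Mik]. The preimage of the plane under $z\mapsto z^d$ is in general position and has degree $d^k$. The volume of its amoeba is smaller by the factor $d^{2k}$.
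\end{proof}

\begin{proof}[Proof of Theorem C]
Choose a vertex in each $S_i$. The edge vectors issuing from these vertices form a basis of $\mathbb Q^{2k}$. So there are an integer matrix $Q$ and an integer $e\ge1$ such that $Q^{\mathsf T}S_i$ is a translate of $e$ times the standard simplex of the $i$-th block of coordinates.

Pull the equations back by $\phi_Q$ and homogenise them on $X=\prod\PP^{n_i}$. They become forms of multidegrees $(ed_{j1},\dots,ed_{js})$. Let $Z_{\mathbf c}\subset X$ be their zero set, where $\mathbf c$ is the vector of coefficients of the original equations.

Suppose that the tuple is balanced and that the system is nondegenerate. The restrictions of the forms to an orbit $O$ are the corresponding initial forms. So $\dim(Z_{\mathbf c}\cap O)\le k-\operatorname{codim}O$. Since every component of $Z_{\mathbf c}$ has dimension at least $k$, this set is the closure of $\phi_Q^{-1}(V)$ and is in general position. Its class is $e^k\prod_j(\sum_id_{ji}h_i)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:closure} give $\Vol(\coA(V))>4^k$, and (\ref{eq:fibres}) gives the bound for the amoeba.

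Suppose now that the tuple is not balanced. Let $\mathbf c_0$ be the system whose $j$-th equation is a product of generic polynomials, with $d_{ji}$ factors supported on the vertices of $S_i$. Then $Z_{\mathbf c_0}$ is a finite union of products $\prod_iW_i$. Here $W_i\subset\PP^{n_i}$ is the preimage under $z\mapsto z^e$ of the intersection of $r_i$ generic hyperplanes, and $\prod h_i^{r_i}$ is a monomial of $\prod_j(\sum_id_{ji}h_i)$.

We have $\sum r_i=k=\sum n_i/2$, and $(r_i)\neq(n_i/2)$. So $r_i>n_i/2$ for some $i$. For this $i$ the variety $W_i$ is empty, or in general position and of real dimension less than $n_i$. By Lemma~\ref{lem:closure} the set $\B(W_i)$ is null. Hence $\B(Z_{\mathbf c_0})$ is a compact null set.

By compactness of $X$, any given neighbourhood of $\B(Z_{\mathbf c_0})$ contains $\B(Z_{\mathbf c})$ for $\mathbf c$ close to $\mathbf c_0$. So $\Vol(\B(Z_{\mathbf c}))\to0$ as $\mathbf c\to\mathbf c_0$. For generic $\mathbf c$ the system has Newton polytopes $\Delta_j$ and is nondegenerate, and (\ref{eq:fibres}) gives
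$$\Vol(\A(V))\le\M(V)\le M_+(V)\Vol(\coA(V))\le M_+(V)\Vol(\B(Z_{\mathbf c})).$$
The number $M_+(V)$ depends only on the polytopes, so the right side tends to zero.
\end{proof}

\section{Varieties of small codimension}\label{sec:codim}

\begin{proof}[Proof of Theorem D]
Put $m=2c$. Let $p>m+1$ be a prime not dividing $\deg V$, and let $a=\lfloor p/(m+1)\rfloor$. The elements of $M=P_a^{\otimes(m+1)}$ have total degree at most $(m+1)(a-1)<p-1$. The operator $\gamma-1$ lowers the total degree, so $\nu M=0$. By Proposition~\ref{prop:rank}, the left kernel of $\beta$ is zero.

Define the simplices $\sigma_t\subset\PP^n$, $t\in\F_p^{n+1}$, as in Section~\ref{sec:cycles}, and let
$$\Omega=\{t\in\F_p^{n+1}:\ \sigma_t\cap V=\emptyset\}.$$
Every function on $\F_p^{n+1}$ is a unique combination of the monomials $t^\alpha$ with $0\le\alpha_j<p$. Let $\mathcal E$ be the span of those monomials for which at least $m+1$ of the exponents are less than $a$. We claim that no nonzero $\Phi\in\mathcal E$ is supported in $\Omega$.

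Suppose that there is such a $\Phi$. Among its monomials choose one, $t^\alpha$, for which the set $H(\alpha)=\{j:\alpha_j\ge a\}$ is maximal under inclusion. Choose a set $I$ of $m+1$ indices disjoint from $H(\alpha)$. Regard $\Phi$ as a polynomial in the variables $t_j$, $j\notin I$, and let $\varphi(t_I)$ be the coefficient of $\prod_{j\notin I}t_j^{\alpha_j}$. Then $\varphi\neq0$. By the maximality of $H(\alpha)$, all exponents of $\varphi$ are less than $a$, so $\varphi\in M$.

If $\varphi(t_I)\neq0$, then $\Phi$ is nonzero at some $t$ extending $t_I$. This $t$ belongs to $\Omega$. So the face $\sigma_{t_I}$ of $\sigma_t$, which lies in the coordinate subspace $\PP^I\simeq\PP^m$, is disjoint from $V$.

The set of $t_I$ with this last property is invariant under $G$. Replacing $\varphi$ by the last nonzero term of the sequence $(\gamma-1)^i\varphi$, we may therefore assume that $\varphi\in M^G$. The class of $V$ restricts to $(\deg V)h^c$ on $\PP^I$ and to zero on $\PP^I\setminus V$. By Proposition~\ref{prop:count}(a), $\varphi$ lies in the left kernel of $\beta$. So $\varphi=0$, a contradiction. This proves the claim.

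The functions supported in $\Omega$ form a space of dimension $|\Omega|$, which meets $\mathcal E$ only in $0$. Hence
$$\frac{|\Omega|}{p^{n+1}}\ \le\ 1-\frac{\dim\mathcal E}{p^{n+1}}\ =\ \Prob\big(\Bin(n+1,a/p)\le m\big).$$
Apply this to $e^{-i\theta}V$, integrate over $\theta$, and let $p\to\infty$. This gives the stated bound for the complement of $\B(V)$. Lemma~\ref{lem:closure} transfers it to the coamoeba.

Finally, if the mean $\mu=(n+1)/(2c+1)$ is at least $4c$, then Chernoff's inequality bounds the probability by $e^{-\mu/8}$.
\end{proof}

\section{Hypersurfaces: the sharp bound}\label{sec:hyper}

\begin{proof}[Proof of Theorem E]
Let $\Delta$ be the Newton polytope of $f$. For a face $F$ of $\Delta$, let $f_F$ be the sum of the terms of $f$ with exponents in $F$. The closure of the coamoeba is the union of the coamoebas of all the $f_F$, including $f$ itself [Jo], [NS, Theorem 1]. Let $W\subset\T^n$ be the complement of this closure. It has the same volume as the complement of the coamoeba.

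For $\theta\in W$ consider the function
$$r\longmapsto f(re^{i\theta})\Big/\sum_{\alpha\in\Delta\cap\Z^n}r^\alpha$$
on $\R_{>0}^n$. It extends continuously to the nonnegative part of the toric variety of $\Delta$, which the moment map identifies with $\Delta$. On a face $F$ the extension is the analogous function for $f_F$. So it has no zeros. Since $\Delta$ is simply connected, it has a continuous argument. Let $a_w(\theta)\in\R$ be the value of this argument at the vertex $w$.

Let $F=[w,w']$ be an edge, with $w'=w+lu$, where $u$ is primitive and $l\ge1$. Then $f_F=z^wg(z^u)$ for a polynomial $g$ of degree $l$ in one variable. Let $\varphi_{ww'}(\theta)$ be the increment of $\arg g$ along the ray from $0$ to $\infty$ of angle $\langle u,\theta\rangle$. This function is defined almost everywhere on $\T^n$, is bounded, and depends only on $\langle u,\theta\rangle$. We have $\varphi_{w'w}=-\varphi_{ww'}$, and
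$$a_{w'}-a_w=\varphi_{ww'}\qquad\text{on }W .$$

Regard the $\varphi_{ww'}$ as random variables, for $\theta$ uniform in $\T^n$. Modulo $2\pi$, the variable $\varphi_{ww'}$ equals $l\langle u,\theta\rangle$ plus a constant, so its distribution has no atoms. The $n$ edges at a vertex $w$ have linearly independent directions, because $\Delta$ is simple. So the $n$ variables $\varphi_{ww'}$ attached to $w$ are independent.

Choose real numbers $s_w$ minimising the convex function
$$\sum_{\text{edges }[w,w']}\E\,\big|\varphi_{ww'}+s_{w'}-s_w\big| .$$
A minimum exists because the graph of $\Delta$ is connected. The function is differentiable because there are no atoms. Put $\alpha_{ww'}=\Prob(\varphi_{ww'}+s_{w'}-s_w\ge0)$. The vanishing of the derivative in $s_w$ says that $\sum_{w'}\alpha_{ww'}=n/2$, the sum being over the neighbours of $w$.

For $\theta\in W$, let $w$ be a vertex at which $a_w(\theta)+s_w$ is smallest. Then $\varphi_{ww'}+s_{w'}-s_w\ge0$ for all its neighbours $w'$. By independence and the inequality of arithmetic and geometric means,
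$$\frac{\Vol(W)}{(2\pi)^n}\ \le\ \sum_w\prod_{w'}\alpha_{ww'}\ \le\ \frac v{2^n}.$$

For $f=1+z_1+\dots+z_n$, the set $W$ is defined by the condition that $1,e^{i\theta_1},\dots,e^{i\theta_n}$ lie in an open half-plane. This has probability $(n+1)/2^n$ [We]. For products in disjoint variables, both $\Vol(W)$ and $v\pi^n$ are multiplicative.
\end{proof}

\section{The quadratic inequality}\label{sec:quadratic}

For a smooth function $u$ on $\R^{2k}$, with second derivatives $u_{ij}$, put
$$\omega_u=dd^c(u\circ\Log)=\frac1{2\pi}\sum_{i,j}u_{ij}\,dx_i\wedge d\theta_j .$$
This is a semipositive $(1,1)$-form when $u$ is convex.

\begin{lemma}\label{lem:wirtinger}
If $u$ is smooth and convex and $\nabla u$ takes values in $K$, then
$$\int_{\R^{2k}}N\sqrt{\det D^2u}\,dx\ \le\ \frac{\pi^k}{k!}\deg_KV .$$
\end{lemma}

\begin{proof}
Let $z$ be a smooth point of $V$ at which $D^2u$ is positive definite. Use $D^2u$ as a Euclidean metric on $\R^{2k}$ and as a Hermitian metric on $\C^{2k}$. The induced volume form on $V$ at $z$ is $(2\pi\omega_u)^k/k!$.

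Let $e_1,\dots,e_k$ be a unitary basis of the logarithmic tangent space. The differential of $\Log$ maps the real orthonormal basis $(e_j,ie_j)$ to $(\operatorname{Re}e_j,-\operatorname{Im}e_j)$. By Hadamard's inequality, its Jacobian is at most $\prod_j|\operatorname{Re}e_j|\,|\operatorname{Im}e_j|\le2^{-k}$. Thus, on $V$,
$$\sqrt{\det D^2u}\ |dx_1\wedge\dots\wedge dx_{2k}|\ \le\ \frac{\pi^k}{k!}\,\omega_u^k .$$
This inequality is trivial where $D^2u$ is singular. By the area formula, it remains to prove that $\int_V\omega_u^k\le\deg_KV$.

Let $u_K(x)=\frac12\log\sum_{\alpha\in K\cap\Z^{2k}}e^{2\langle\alpha,x\rangle}$. The form $\omega_{u_K}$ is the pullback of the Fubini--Study form by the monomials of $K$, so $\int_V\omega_{u_K}^k=\deg_KV$. Moreover $u-u_K$ is bounded above. Subtracting the same linear function from $u$ and $u_K$, we may assume that $u_K\to+\infty$ at infinity.

Fix $\varepsilon>0$ and a compact set $R\subset\R^{2k}$. For a large constant $A$, a regularised maximum $\tilde u$ of $u+A$ and $(1+\varepsilon)u_K$ is smooth and convex. It equals $u+A$ near $R$, and it equals $(1+\varepsilon)u_K$ outside a compact set. The map $\Log$ is proper, and Stokes' theorem holds on analytic sets. Therefore
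$$\int_{V\cap\Log^{-1}(R)}\omega_u^k\ \le\ \int_V\omega_{\tilde u}^k\ =\ (1+\varepsilon)^k\deg_KV .$$
Let $R$ exhaust $\R^{2k}$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem F]
The integral $I=\int N^2$ is finite, since $N$ is integrable and essentially bounded. We may assume that $I>0$.

We use the theorems of Brenier and McCann [Mc1], [Mc2]. They give a convex function $u$ whose gradient pushes the probability measure $N^2dx/I$ forward to the uniform probability measure on $K$. Its Hessian in the sense of Alexandrov satisfies
$$\det D^2u=\Vol(K)\,N^2/I\qquad\text{almost everywhere on }\{N>0\}.$$
We may take for $u$ the Legendre transform of the potential of the inverse transport, restricted to the interior of $K$. Then $u$ is finite on $\R^{2k}$ and all its subgradients lie in $K$.

The mollifications of $u$ satisfy the hypotheses of Lemma~\ref{lem:wirtinger}. Their Hessians converge almost everywhere to $D^2u$. By Fatou's lemma,
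$$\sqrt{\Vol(K)\,I}=\int N\sqrt{\det D^2u}\,dx\ \le\ \frac{\pi^k}{k!}\deg_KV .$$
Squaring gives the first inequality.

For Newton polytopes $d_jK$ put $D=\prod d_j$. Bernstein's theorem gives $\deg_KV\le D\,(2k)!\Vol(K)$, and $M_+(V)=D^2(2k)!\Vol(K)$. This proves the second inequality. The third follows from it, since $\M(V)^2\le\Vol(\A(V))\int N^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Open problems}\label{sec:open}

We have not determined the best constant in Theorem A. For $k=1$ it is $\pi^2$, by Theorem E, while $\kappa_1=\pi^2/2$. For $k\ge2$ it lies between $\kappa_k$ and $\pi^{2k}$. For nondegenerate complete intersections of odd degree, the parity argument of [Ni] gives the better value $\pi^{2k}$. We do not know whether this value persists in even degree.

Theorem C settles the existence of a lower bound for sums of independent simplices, but the problem of [Ni] for arbitrary tuples of polytopes remains open. The obstacle for our method is that each further ray of the toric variety imposes further linear conditions on the cycles of Section~\ref{sec:cycles}.

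In Theorem D we do not know the smallest $n$, as a function of $c$, beyond which all coamoebas fill most of the torus. It is at most quadratic in $c$, and linear spaces show that it is at least linear.

Finally, for $k$-planes Theorem F gives $\int N^2\le\binom{2k}k\pi^{2k}$. If the constant could be lowered to $2^k$ for planes, it would follow that $\Vol(\A(V))\ge\pi^{2k}/2^k$. This value is attained by the symmetric powers of a real line [Ni2], so it would be the minimum asked for in [Mik, Problem 3.1]. We have not proved this.

\begin{thebibliography}{Mc2}

\bibitem[DSS]{DSS} P. Diaconis, X. Shao and K. Soundararajan, Carries, group theory, and additive combinatorics, Amer. Math. Monthly 121 (2014), 674--688.

\bibitem[Gre]{Gre} J. A. Green, The modular representation algebra of a finite group, Illinois J. Math. 6 (1962), 607--619.

\bibitem[Gr]{Gr} M. Gromov, Singularities, expanders and topology of maps. Part 2, Geom. Funct. Anal. 20 (2010), 416--526.

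\bibitem[Jo]{Jo} P. Johansson, The argument cycle and the coamoeba, Complex Var. Elliptic Equ. 58 (2013), 373--384.

\bibitem[Kh]{Kh} A. G. Khovanskii, Newton polyhedra and toroidal varieties, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem[Mc1]{Mc1} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, Duke Math. J. 80 (1995), 309--323.

\bibitem[Mc2]{Mc2} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem[Mik]{Mik} G. Mikhalkin, Amoebas of half-dimensional varieties, in Analysis Meets Geometry, Birkh\"auser, 2017; arXiv:1412.4658.

\bibitem[MR]{MR} G. Mikhalkin and H. Rullg\aa rd, Amoebas of maximal area, Int. Math. Res. Not. 2001, no. 9, 441--451.

\bibitem[Ni]{Ni} M. Nisse, On the volume of amoebas of complete intersections, arXiv:2611.20829.

\bibitem[Ni2]{Ni2} M. Nisse, The topology of the amoeba map and maximal volume, arXiv:2611.02496.

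\bibitem[NP]{NP} M. Nisse and M. Passare, Amoebas and coamoebas of linear spaces, in Analysis Meets Geometry, Birkh\"auser, 2017; arXiv:1205.2808.

\bibitem[NS]{NS} M. Nisse and F. Sottile, The phase limit set of a variety, Algebra Number Theory 7 (2013), 339--352.

\bibitem[PR]{PR} M. Passare and H. Rullg\aa rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope, Duke Math. J. 121 (2004), 481--507.

\bibitem[Se]{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem[Sm]{Sm} R. Smolensky, Algebraic methods in the theory of lower bounds for Boolean circuit complexity, Proc. 19th ACM Symposium on Theory of Computing (1987), 77--82.

\bibitem[Tv]{Tv} Asymptotically sharp bounds for the number of Tverberg partitions, preprint, arXiv:2612.22686.

\bibitem[Ve]{Ve} E. Verlinde, Fusion rules and modular transformations in 2D conformal field theory, Nuclear Phys. B 300 (1988), 360--376.

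\bibitem[VZ]{VZ} A. Vu\v ci\'c and R. \v Zivaljevi\'c, Note on a conjecture of Sierksma, Discrete Comput. Geom. 9 (1993), 339--349.

\bibitem[We]{We} J. G. Wendel, A problem in geometric probability, Math. Scand. 11 (1962), 109--111.

\end{thebibliography}

\end{document}
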